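\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\X}[1]{\underline{X}_{\,#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\sm}{\wedge}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{The size of an Omega spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g(d)$ be the number of algebra generators, through degree $d$, of the mod $p$
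homology of a connected infinite loop space. We show that if the spectrum has any
$v_n$-periodic homotopy, then $g(d)\ge d^{\,n-\epsilon}$ for all large $d$. No other
hypothesis is needed. If the spectrum is $E(n)$-local of height exactly $n$ and the
homology has finite type, then $g(d)$ lies between two positive multiples of $d^n$, for
every space in the Omega spectrum. So the height can be read off from the Betti numbers.
This determines the order of growth for topological modular forms at every prime, for all
the real Morava $K$-theories, and for the $K(n)$-localization of any finite complex of
type $n$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. Spectra are $p$-local and homology has $\F_p$ coefficients. For a
spectrum $X$ we write $\X{i}$ for the base point component of the $i$-th space in its
Omega spectrum. We count the generators of the Hopf algebra $H_*(\X{0})$ with the function
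\[
g_X(d)=\sum_{1\le j\le d}\dim Q_jH_*(\X{0}),
\]
where $Q$ denotes indecomposables. The value $\infty$ is allowed. The corresponding
function for $\X{i}$ is $g_{\Sigma^iX}$.

In \cite{W19}, Wilson computes these Hopf algebras for mod $2$ $KO$-theory, which is the
real Morava $K$-theory $KR(1)$. For $i=0,\dots,7$, the number of generators in his answer
is asymptotic to $d$ times
\[
5/4,\quad 3/4,\quad 3/8,\quad 1/4,\quad 3/8,\quad 3/4,\quad 1,\quad 1 .
\]
The growth is also linear for $KO$, $KU$ and $K(1)$. For an Eilenberg--Mac\,Lane space of
finite type it is at most a power of $\log d$, which goes back to Serre \cite{Se}. For
$BP\langle n\rangle$ it has order $d^n$, by \cite{W75}. Each of these statements comes
from a complete calculation. We show that the exponent is governed by chromatic height,
also where no calculation is available.

Let $n\ge1$, and let $\Tel(n)$ be the telescope of a $v_n$ self-map of a finite complex
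of type $n$. The condition $\Tel(n)_*X\neq0$ says that $X$ has non-zero $v_n$-periodic
homotopy. It holds whenever $K(n)_*X\ne0$.

\begin{thm}\label{lower}
Let $X$ be any spectrum with $\Tel(n)_*X\neq 0$, and let $\epsilon>0$. Then
\[
g_X(d)\ge d^{\,n-\epsilon}\qquad\text{for all large }d.
\]
\end{thm}

No upper bound holds in this generality, since we can add Eilenberg--Mac\,Lane spectra to
$X$. For $E(n)$-local spectra we get the exact order.

\begin{thm}\label{exact}
Let $X$ be $E(n)$-local with $K(n)_*X\neq0$, and suppose that $H_*(\X{0})$ has finite
type. For every integer $i$ there are constants $0<c<C$ such that
\[
c\,d^n\le g_{\Sigma^iX}(d)\le C\,d^n\qquad\text{for all large }d.
\]
\end{thm}

Both theorems can be stated without the algebra structure. Let $b_X(d)$ be the dimension
of $H_{\le d}(\X{0})$.

\begin{cor}\label{betti}
In Theorem \ref{lower} we have $\log b_X(d)\ge d^{\,n/(n+1)-\epsilon}$ for all large $d$.
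In Theorem \ref{exact}, $\log b_{\Sigma^iX}(d)$ lies between two positive multiples of
$d^{\,n/(n+1)}$ for all large $d$.
\end{cor}

\begin{remark}
By Theorem \ref{lower}, if $g_X(d)=O(d^a)$ then $X$ has no $v_n$-periodic homotopy for
any $n>a$. In particular, an infinite loop space with no more generators than $BO$ has
none for $n\ge2$, and the exponent $1$ of the spaces in Bott periodicity is the smallest
that allows any periodic homotopy at all.

The finite type hypothesis in Theorem \ref{exact} holds when the mod $p$ homotopy groups
of $X$ are finite. So the theorem applies with $n=2$ to the spectrum $Tmf$ of \cite{TMF},
and shows that $H_*(\Omega^\infty_0 tmf)$ has on the order of $d^2$ generators at every
prime, including $2$. It applies with exponent $n$ to the spectra $KR(n)$ of \cite{HK01},
and to $L_{K(n)}V$ for every finite $V$ of type $n$.
\end{remark}

\begin{remark}
We determine the order of growth, and not the Hopf algebras themselves. We do not know
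whether the $\epsilon$ can be removed from Theorem \ref{lower}.
\end{remark}

Earlier work on these Hopf algebras is mostly about particular spectra, such as $K(n)$ in
\cite{W84} and $ER(n)$ in \cite{KW}. Kuhn and McCarty \cite{KM} study a spectral sequence
for $H_*(\X{0};\F_2)$ in general. The closest general result that we know is Kuhn's
\cite{K06}, which relates the Morava $K$-theory of $\Omega^\infty X$ to the periodic
localizations of $X$. It concerns $K(n)_*$ and does not determine growth in ordinary
homology.

We start from the theorem of Goerss, Lannes and Morel \cite{GLM} that $H_*(\X{0})$ is
computed by maps into $X$ from the dual Brown--Gitler spectra $T(j)$. Pearson \cite{Pe}
used this for $ko$. To prove Theorem \ref{lower} we split many copies of one finite
complex $Y$ off the spectra $Y\sm T(j)$, after telescopic localization. The difficulty is
that $X$ is not local. So the projections onto these copies have to be maps of unlocalized
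spectra, all of the same degree. We obtain them by passing through classifying spaces of
elementary abelian groups and using transfers. This uses Carlsson's modules \cite{Ca},
the Galois twisted basis of Campbell and Selick \cite{CS}, J.~Smith's method of cutting
up smash powers with idempotents \cite{Ra}, and a theorem of Coulembier, Ostrik and
Tubbenhauer \cite{COT} on tensor powers.

Section \ref{known} collects what we need from the literature, and Section \ref{loops}
compares a space with its loop spaces. Sections \ref{retract} and \ref{transfer}
construct the splittings, and Section \ref{proof1} proves Theorem \ref{lower}. Sections
\ref{descent} and \ref{proof2} prove Theorem \ref{exact}, and do not depend on Sections
\ref{retract}--\ref{proof1}. The appendix converts generators into Betti numbers.

\section{Results from the literature}\label{known}

We write $\len$ for the length of a $\Z_{(p)}$-module, and $A$ for the Steenrod algebra.
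Put $B=\Sigma^\infty_+B\Z/p$, with the usual classes $u\in H^1B$ and $y=\beta u\in H^2B$.

\subsection*{Brown--Gitler spectra}
Let $J(j)$ be the injective unstable $A$-module for which $A$-maps $M\to J(j)$, with $M$
unstable, correspond to linear forms on $M^j$. The dual Brown--Gitler spectrum $T(j)$ is a
finite spectrum with cohomology $J(j)$. We have $T(0)=S^0$ and $T(1)=S^1$, and $T(2)$ is
the mod $p$ Moore spectrum with cells in dimensions $1$ and $2$. For $j\ge2$, $T(j)$ is
$p$-torsion.

A connected bicommutative Hopf algebra $H$ has a Dieudonn\'e module $D_*H$; see
\cite{Go}. The cokernel of the Frobenius $D_{j/p}H\to D_jH$ is $Q_jH$, and the primitives
$P_jH$ form a natural subgroup of $D_jH$. For $j$ odd, $P_jH=D_jH=Q_jH$.

\begin{thm}[\cite{GLM,Go}]\label{glm}
For $j\ge1$ there is a natural surjection $[T(j),X]\to D_jH_*(\X{0})$. It is an
isomorphism for $j$ even.
\end{thm}

A spectrum is \emph{spacelike} if it is a summand of a suspension spectrum. A spectrum $Z$
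has the \emph{Brown--Gitler property} if every $A$-map $H^*Z'\to H^*Z$, with $Z'$
spacelike, is induced by a map $Z\to Z'$. The $T(j)$ have both properties.

\begin{thm}[Hunter--Kuhn \cite{HuK}]\label{hk}
Work with $p$-complete connective spectra of finite type, and suppose that $H^*Z$ is an
injective unstable module. The following are equivalent.
\begin{enumerate}
\item Some map from $Z$ to a spectrum with reduced injective cohomology is onto in
cohomology.
\item Some map from $Z$ to a spacelike spectrum is onto in cohomology.
\item $Z$ has the Brown--Gitler property.
\item $Z$ is spacelike.
\item $Z$ is a wedge of spectra $Z'\sm T(j)$, each $Z'$ a stable summand of the
classifying space of an elementary abelian $p$-group.
\end{enumerate}
\end{thm}

The following algebra is in \cite[Chapter 2]{Sch}. The sum $\bigoplus_mJ(2m)$ is a graded
commutative algebra on classes $a_i,b_i\in J(2p^i)$, $i\ge0$, of degrees $1$ and $2$. It
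is free for $p$ odd, and has the relations $a_i^2=b_{i+1}$ for $p=2$. We say that $J(2m)$
has \emph{weight} $m$. The Steenrod operations are determined by
\[
\beta a_i=b_i,\qquad P^1b_i=b_{i-1}^p,\qquad b_{-1}=0,
\]
where $P^1=Sq^2$ if $p=2$. If we allow all $i\in\Z$, the part of weight $m$ is Carlsson's
module $\widehat J(2m)$. It is a reduced injective, and is the inverse limit of the
$J(2mp^k)$ under the maps that lower indices.

Put $j^*=2i$ if $j=2pi$, and $j^*=2i+1$ if $j=2pi+2$. For other $j$ we agree that $J(j^*)$
and $T(j^*)$ are zero. Mahowald's exact sequence is
\[
0\lra\Sigma J(j-1)\lra J(j)\lra J(j^*)\lra0 .
\]

\begin{lem}\label{mah}
Let $j\ge2$. Any map $e\colon T(j)\to\Sigma T(j-1)$ that is non-zero on $H^j$ has fibre
$T(j^*)$. In particular $T(2m+1)\simeq\Sigma T(2m)$.
\end{lem}

\begin{proof}
This is clear for $j=2$. In general $e^*$ is a unit multiple of Mahowald's inclusion. So
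the fibre has cohomology $J(j^*)$, and satisfies (2) of Theorem \ref{hk}. Now apply (5).
Maps $e$ exist by the Brown--Gitler property.
\end{proof}

The spectrum $T(2m)$ is the $2pm$-dual of the $pm$-th Snaith summand of $\Omega^2S^3$; see
\cite{HuK}. Dualizing the Pontryagin product and the diagonal gives maps
\begin{equation}\label{products}
T(2m+2m')\xrightarrow{\ \mu\ }T(2m)\sm T(2m')\xrightarrow{\ \Delta\ }T(2m+2m'),
\end{equation}
and the $\mu$ are coassociative. An $A$-map into $J(j)$ is determined in degree $j$, so we
can normalize the identifications to make $\mu^*$ the product above. Then $a_i$ and $b_i$
correspond, up to units, to the usual odd degree generators of $H_*\Omega^2S^3$ and their
Bocksteins. These are primitive. So $\Delta^*$ is the multiplicative coproduct in which all
$a_i$ and $b_i$ are primitive.

\subsection*{Telescopic localization}
Write $L$ for localization at $\Tel(n)$. The compact objects of the $\Tel(n)$-local
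category are the retracts of the $LY$, with $Y$ finite of type at least $n$. If $Y$ has
type $n$ and $v$ is a $v_n$ self-map \cite{HoS}, then
$[\Sigma^*Y,LX]=v^{-1}[\Sigma^*Y,X]$. This is non-zero exactly when $\Tel(n)_*X\neq0$.

\begin{lem}\label{compact}
If $C$ is compact, then $C\vee\Sigma C\simeq LY$ for a finite $Y$ of type at least $n$. A
$K(n)$-equivalence between compact objects is an equivalence.
\end{lem}

\begin{proof}
This is Thomason's argument. Let $C$ be the image of an idempotent $e$ on $LY_0$. After
composing with a power of $v$, the map $1-e$ comes from a map of finite spectra. Let $Y$ be
its cofibre. If $K(n)_*C=0$ then $Y$ has type greater than $n$, so $C=0$.
\end{proof}

Kuhn's Tate vanishing theorem \cite{K04} says that the norm $L(B\sm Z)\to F(B,Z)$ is an
equivalence for all local $Z$. The norm is adjoint to a map of unlocalized spectra
\begin{equation}\label{pairing}
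\kappa\colon B\sm B\lra S^0,
\end{equation}
the transfer for the diagonal subgroup followed by the collapse. So $LB$ is dualizable, and
$L\kappa$ is a perfect pairing. It follows that $L(V\sm B^{\sm r})$ is compact for $V$
finite of type $n$.

\section{Hopf algebras, cofibrations, and loop spaces}\label{loops}

Define, for real $d$,
\[
\delta_X(d)=\sum_{1\le j\le d}\len D_jH_*(\X{0}),\qquad
t_X(d)=\sum_{2\le j\le d}\len\,[T(j),X].
\]
For non-decreasing functions with values in $[0,\infty]$, write $f\prec h$ if
\[
f(d)\le\sum_{0\le k\le\log_2d}h(2+d/2^k)\qquad\text{for all }d\ge1 .
\]

\begin{prop}\label{compare}
For every $X$ we have $\delta_X\prec g_X$, $\ t_X\prec\delta_X$, and
$t_{\Sigma^{-1}X}\prec t_X$.
\end{prop}

\begin{proof}
The Frobenius gives $\delta_X(d)\le g_X(d)+\delta_X(d/2)$. Iterating gives the first
claim.

Let $j\ge3$ be odd. The homology suspension gives a natural composite
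\[
[T(j),X]\lra P_jH_*(\X{0})\lra P_{j+1}H_*(\X{1})\subset[T(j+1),\Sigma X].
\]
By Yoneda's lemma it is induced by a map $e\colon T(j+1)\to\Sigma T(j)$. Taking
$X=\Sigma^jH\F_p$ shows that $e$ is non-zero on $H^{j+1}$. By Lemma \ref{mah}, the kernel
of the composite is a quotient of $[T((j+1)^*),X]$. Hence
\[
\len\,[T(j),X]\le\len D_jH_*(\X{0})+\len\,[T((j+1)^*),X].
\]
For $j$ even this holds without the last term. Where it is defined, and for $j\ge3$, the
function $j\mapsto j^*$ is injective and satisfies $2\le j^*\le j/2$. So
\[
t_X(d)\le\delta_X(d)+t_X\big((d+1)/2\big).
\]
In the same way, the cofibrations $T(j+1)\to\Sigma T(j)\to\Sigma T((j+1)^*)$ give
\[
t_{\Sigma^{-1}X}(d)\le t_X(d+1)+t_{\Sigma^{-1}X}\big((d+1)/2\big).
\]
Iterate these two inequalities. Each step halves $d-1$, and $t$ vanishes below $2$.
\end{proof}

\begin{cor}\label{loopcor}
Fix $j\ge0$.
\begin{enumerate}
\item There is a constant $C$ with $t_{\Sigma^{-j}X}(d)\le C(\log d)^{j+2}g_X(d+2j+4)$
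for $d\ge2$.
\item If $g_X(d)=O(d^n)$, then for every $\eta>0$ there is a constant $C$ with
\[
t_{\Sigma^{-j}X}(d)\le Cg_X(d+2j+4)+\eta d^n\qquad\text{for all large }d.
\]
\item If $H_*(\X{0})$ has finite type and $Y$ is a finite $p$-torsion spectrum, then
$[\Sigma^aY,X]$ is finite for all large $a$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose $f\prec h$. Then $f(d)\le(1+\log_2d)\,h(d+2)$. If $h=O(d^n)$, then $f=O(d^n)$, and
the terms with $k\ge k_0$ contribute at most a fixed multiple of $2^{-nk_0}d^n$. The other
terms contribute at most $k_0h(d+2)$. Applying these remarks $j+2$ times gives (1) and (2).
Part (3) holds for $Y=T(2)$ by (1), and $T(2)$ generates the thick subcategory of finite
$p$-torsion spectra.
\end{proof}

\section{$B^{\sm r}$ as a retract}\label{retract}

In this section $q=p^n$, $K=K(n)$, and $V$ is a finite spectrum of type $n$. We write $\N$
for the non-negative integers.

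\begin{prop}\label{key}
There is an integer $\gamma$, depending only on $V$, with the following property. Let
$r\ge1$ and $R=r+n$. Then there are maps of unlocalized spectra
\[
f_{m,i}\colon T(2p^\gamma m)\lra B^{\sm r},\qquad 0\le m<p^R,\quad 1\le i\le R,
\]
whose sum has a section after applying $L(V\sm-)$.
\end{prop}

The point is that the indices are bounded by a constant times $p^r$. The proof takes up
the rest of the section.

\subsection*{Skeleta}
Let $B_N$ be the $2N$-skeleton of $B$, for the usual cell structure. By compactness there
is an $N\ge q$ for which $L(V\sm B_N)\to L(V\sm B)$ has a section. Changing one factor at
a time, we get a section
\[
s_R\colon L(V\sm B^{\sm R})\lra L(V\sm B_N^{\sm R})
\]
of the inclusion. Put $N'=N+q$ and $\gamma=2N'+2$. For the skeleton filtration, the
associated graded of $K^*(B^{\sm R})$ is $K^*\otimes M_R$, where
\[
M_R=\F_p[y_1,\dots,y_R]/(y_1^q,\dots,y_R^q).
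\]

\begin{lem}\label{leading}
Let $\varphi\colon B_{N'}^{\sm R}\to B^{\sm R}$ be a map that takes polynomials in the
$y_i$ to polynomials in the $y_i$ in ordinary cohomology. Then
$L(1\sm\varphi)\circ s_R$ induces a map of the form $1\otimes\varphi^\sharp$ on
$K^*V\otimes_{K^*}K^*(B^{\sm R})$. The map $\varphi^\sharp$ preserves the filtration. On
the associated graded it takes a basis monomial $f$ of $M_R$ to the class of $\varphi^*f$.
\end{lem}

\begin{proof}
In the Atiyah--Hirzebruch spectral sequence for $K^*B_N$, the differentials take $uy^i$ to
a unit multiple of $y^{i+q}$. The survivors are the $y^i$ with $i<q$ and the $uy^i$ with
$N-q<i<N$. So $K^*B\to K^*B_N$ is injective, and is also injective on the associated
graded. The odd survivors for $B_{N'}$ have filtration above $2N$. So $K^*B_{N'}$ and
$K^*B$ have the same image in $K^*B_N$.

By the K\"unneth theorem the same is true for $R$-fold smash powers. Thus the restriction
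of $\varphi^*\xi$ to $B_N^{\sm R}$ is the restriction of a unique class
$\varphi^\sharp\xi\in K^*(B^{\sm R})$. Since $s_R$ is a section, the composite induces
$1\otimes\varphi^\sharp$. The rest is naturality of the spectral sequence.
\end{proof}

\subsection*{Maps in both directions}
We use the following fact twice.
\begin{equation}\label{carry}
\text{If $p^{h_1}+\dots+p^{h_k}\in p^\gamma\Z$ and some $h_i<0$, then $k>\gamma$.}
\end{equation}
Indeed, adding the terms in base $p$ takes more than $\gamma$ carries, and each carry
reduces the number of terms.

Let $m>0$ be divisible by $p^\gamma$. Let $Z$ be the telescope of the maps
$T(2m)\to T(2pm)\to\cdots$ from Lemma \ref{mah}. Then $H^*Z=\widehat J(2m)$. By Theorem
\ref{hk}, $Z$ is spacelike and $\Sigma^\infty B\Z/p$ has the Brown--Gitler property. The
substitution $a_i\mapsto u$, $b_i\mapsto y$, for all $i\in\Z$, is an $A$-map
$\widehat J(2m)\to\widetilde H^*B\Z/p$. So it is induced by a map $B\to Z$. By
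\eqref{carry}, the surjection $\widehat J(2m)\to J(2m)$ is an isomorphism through degree
$\gamma$. Hence the restriction of our map to $B_{N'}$ lifts to
\[
\sigma_m\colon B_{N'}\lra T(2m).
\]
Let $\sigma_0$ be the collapse to $S^0$. For $\nu\in\N^R$ with sum $|\nu|=m$, use
\eqref{products} to define
\[
S_\nu=\Delta\circ(\sigma_{p^\gamma\nu_1}\sm\dots\sm\sigma_{p^\gamma\nu_R})\colon
B_{N'}^{\sm R}\lra T(2p^\gamma m).
\]
The $b_j$ are primitive. So $S_\nu^*$ takes a polynomial in the $b_j$ to the coefficient of
$t^\nu=t_1^{\nu_1}\cdots t_R^{\nu_R}$ after the substitution
\begin{equation}\label{sub1}
b_j\longmapsto\sum_{l=1}^Rt_l^{\,p^{j-\gamma}}y_l .
\end{equation}

Now let $\F$ be the field with $p^R$ elements. Choose a basis $c_1,\dots,c_R$ over $\F_p$,
and let $\bar c_1,\dots,\bar c_R$ be the dual basis for the trace form. The substitution
\begin{equation}\label{sub2}
y_i\longmapsto\sum_{j\ge0}c_i^{\,p^{j-\gamma}}b_j
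\end{equation}
commutes with Steenrod operations, because $P^1$ of the right side is its $p$-th power.
Its component of weight $p^\gamma m$ is a map
\[
\Pi_m\colon\F[y_1,\dots,y_R]\lra\F\otimes J(2p^\gamma m).
\]
The coordinates of $\Pi_m$ in a basis of $\F$ are $A$-maps
$\F_p[y_1,\dots,y_R]\to J(2p^\gamma m)$. They extend to $H^*(B^{\sm R})$ by injectivity,
and are then induced by maps $T(2p^\gamma m)\to B^{\sm R}$ by the Brown--Gitler property.

We will study the operator
\begin{equation}\label{operator}
\sum_{0\le m<p^R}\ \sum_{|\nu|=m}\bar c^{\,\nu}\,S_\nu^*\,\Pi_m\qquad\text{on }\F\otimes M_R.
\end{equation}

\subsection*{The operator}
Let $U$ be the $\F_p$-span of the $y_i$. A matrix $x=(x_{il})$ acts on it by
$y_i\mapsto\sum_lx_{il}y_l$. Given a polynomial $f$ in the matrix entries, make the
substitution
\begin{equation}\label{sub3}
x_{il}=\sum_{h\in\Z}(c_it_l)^{p^h},
\end{equation}
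and let $f_\nu$ be the coefficient of $t^\nu$. This makes sense, since a number can be
written as a sum of boundedly many powers of $p$ in only finitely many ways. Put
\[
\Phi(f)=\sum_{\nu\in\N^R,\ |\nu|<p^R}\bar c^{\,\nu}f_\nu .
\]
The series \eqref{sub3} satisfy $x_{il}^p=x_{il}$. So $\Phi$ is a linear combination of
evaluations at matrices over $\F_p$. That is, it is an element of the monoid algebra
$\F[\End U]$. It acts on any polynomial representation by applying the functional $\Phi$
to the matrix coefficients.

On $\F\otimes M_R$, the element $\Phi$ is the operator \eqref{operator}. Indeed, composing
\eqref{sub2} and \eqref{sub1} gives \eqref{sub3} with the sum restricted to $h\ge-\gamma$.
A term that is non-zero in $M_R$ has fewer than $q$ factors $y_l$. If its exponent of $t_l$
is an integer, then \eqref{carry} shows that none of these factors has $h<-\gamma$.

Call a polynomial representation of $GL_R$ over $\F$ \emph{small} if all entries of all
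its weights are less than $q$. For example, $\F\otimes M_R$ is small. Let $e_r\in\End U$
be the projection onto the span of $y_1,\dots,y_r$ that kills the other $y_i$.

\begin{lem}\label{fixed}
On a small representation $P$, the element $\Phi$ is the identity on a subspace of
dimension $\dim e_rP$.
\end{lem}

\begin{proof}
Following Campbell and Selick, we use the basis $z_j=\sum_i\bar c_i^{\,p^j}y_i$,
$0\le j<R$, of $\F\otimes U$. Duality of the two bases says that the matrices
$(c_i^{p^j})$ and $(\bar c_i^{\,p^j})$ are inverse transposes. So the matrix \eqref{sub3}
satisfies
\[
xz_j=\sum_{h\equiv j\bmod R}\zeta_h,\qquad\text{where }\zeta_h=\sum_lt_l^{p^h}y_l .
\]
Let $w\in P$ be a weight vector for the basis $z_j$, of weight $(E_0,\dots,E_{R-1})$, with
$E_j=0$ for $j\ge r$. Such vectors span the image of a conjugate of $e_r$, so it is enough
to show that $\Phi w=w$. Note that
\[
\sum_jE_jp^j<qp^r=p^R .
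\]
The vector $xw$ is a polynomial function of the vectors $xz_j$, homogeneous of degree $E_j$
in the $j$-th one. Expand it in the $\zeta_h$. The total $t$-degree of a term is the sum of
the $p^h$ that it uses.

A term that uses some $h\ge R$ has degree at least $p^R$, so it does not contribute to
$\Phi w$. If a term uses negative $h$, their total contribution to the degree is positive
and at most $p^{-R}\sum E_jp^j<1$. So the degree is not an integer, and again the term does
not contribute. What is left is obtained by putting $xz_j=\zeta_j$. It has integer exponents
and degree $\sum E_jp^j<p^R$, so $\Phi$ evaluates it at $t_l=\bar c_l$. This turns
$\zeta_j$ into $z_j$, and the result is $w$.
\end{proof}

\begin{lem}\label{factor}
There are $\Phi',\Phi''\in\F[\End U]$ such that $\Phi'\Phi\Phi''=e_r$ on $\F\otimes M_R$.
\end{lem}

\begin{proof}
We first show that every composition factor of a small representation, as a module over the
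finite monoid $\End U$, is the restriction of a small representation. This is a standard
use of Steinberg's theorems \cite{St}; compare \cite{HaK}. Use induction on the degree. We
may assume that the representation is simple, say $P(\lambda)$ with highest weight
$\lambda$, where $\lambda_1<q$. If $\lambda_i-\lambda_{i+1}<p$ for all $i<R$, then
$P(\lambda)$ stays simple over $SL_R(\F_p)$. Otherwise $\lambda=\lambda'+p\lambda''$ for
partitions with $\lambda''\ne0$, in such a way that $P(\lambda)$ is the tensor product of
$P(\lambda')$ and the Frobenius twist of $P(\lambda'')$. Over $\End U$ this is
$P(\lambda')\otimes P(\lambda'')$, which is small and has lower degree.

Let $\Lambda$ be the image of $\F[\End U]$ in $\End(\F\otimes M_R)$. It is a finite ring,
so some positive power $e$ of $\Phi$ is idempotent in $\Lambda$. Every simple
$\Lambda$-module $P$ is a composition factor of $\F\otimes M_R$. By Lemma \ref{fixed},
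$\dim eP\ge\dim e_rP$. These dimensions determine the multiplicities of the indecomposable
projectives in $\Lambda e$ and $\Lambda e_r$. So $\Lambda e_r$ is isomorphic to a summand
of $\Lambda e$. Thus $e_r=aeb$ for some $a,b\in\Lambda$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Every linear map between the spans of the $y_i$ is induced by a homomorphism of elementary
abelian groups. Let $G_m$ be the group of maps $T(2p^\gamma m)\to B^{\sm r}$ generated by
the coordinates of $\Pi_m$ followed by maps $B^{\sm R}\to B^{\sm r}$ induced by
homomorphisms. Let $G_m'$ be the group of local maps generated by the composites
\[
L(V\sm B^{\sm r})\lra L(V\sm B^{\sm R})\xrightarrow{\ s_R\ }L(V\sm B_N^{\sm R})
\xrightarrow{\ S_\nu\ }L(V\sm T(2p^\gamma m)),
\]
where $|\nu|=m$ and the first map is induced by a homomorphism.

Let $f\in G_m$ and $\sigma\in G_m'$. By Lemma \ref{leading}, $L(1\sm f)\circ\sigma$ induces
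the identity of $K^*V$ tensored with a filtered map. Write $\langle f,\sigma\rangle\in\End
M_r$ for the associated graded map. This pairing is additive in both variables. Lemma
\ref{factor} and \eqref{operator} give elements $f_m\in\F\otimes G_m$ and
$\sigma_m'\in\F\otimes G_m'$ with $\sum_m\langle f_m,\sigma_m'\rangle=1$.

Write $f_m=\sum_ic_i\otimes f_{m,i}$, and apply an $\F_p$-linear map $\F\to\F_p$ that takes
$1$ to $1$. We obtain $\sigma_{m,i}\in G_m'$ with
$\sum\langle f_{m,i},\sigma_{m,i}\rangle=1$. So $\sum L(1\sm f_{m,i})\circ\sigma_{m,i}$ is
a $K$-equivalence. By Lemma \ref{compact} it is an equivalence.
\end{proof}

\section{Maps $B^{\sm r}\to S^0$}\label{transfer}

We keep $q=p^n$.

\begin{prop}\label{many}
Let $0<\eta<1$. There are integers $w\ge1$ and $M\ge q^{w(1-\eta)}$, a finite spectrum $Y$
of type $n$, and a map of unlocalized spectra
\[
\tau\colon B^{\sm2w}\lra\bigvee_{M^2}S^0,
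\]
such that $L(Y\sm\tau^{\sm k})$ has a section for every $k\ge1$.
\end{prop}

\begin{proof}
Consider the $w$-th tensor power of the standard representation of the algebraic group
$GL_q$ in characteristic $p$. Coulembier, Ostrik and Tubbenhauer \cite[Section 2]{COT} show
that the $w$-th root of its number of indecomposable summands tends to $q$. As they explain,
Schur--Weyl duality identifies that number with the sum of the dimensions of the distinct
simple $\Sigma_w$-modules occurring in the tensor power. The number of these modules is at
most the number of partitions of $w$, which grows more slowly than any exponential. So for
some $w$, the $\F_p\Sigma_w$-module $(\F_p^q)^{\otimes w}$ has a composition factor of
dimension $M\ge q^{w(1-\eta)}$.

This factor is absolutely simple. Lift its matrix units to elements
$e_{ij}\in\Z_p\Sigma_w$, $1\le i,j\le M$, with $e_{ij}e_{kl}=\delta_{jk}e_{il}$. They act on
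the $p$-complete spectrum $C=L(B^{\sm w})$. Let $W$ be the image of $e_{11}$, with inclusion
$\iota$ and projection $\pi$. The $K(n)$-homology of $B$ is even of rank $q$, so
$K(n)_*W\neq0$.

The $w$-th smash power $\kappa_w$ of \eqref{pairing} gives a perfect pairing on $C$. Put
$\iota_a=e_{a1}\iota$ and $\pi_b=\pi e_{1b}$, and let $\pi_b^\dagger\colon DW\to C$ be dual to
$\pi_b$ under this pairing. Put $\tau_{ij}=\kappa_w\circ(e_{ij}\sm1)$. In the local category,
\[
\tau_{ij}\circ(\iota_a\sm\pi_b^\dagger)=\ev\circ\,(\pi_be_{ij}\iota_a\sm1)
=\delta_{ib}\delta_{ja}\ev,
\]
where $\ev$ is the evaluation on $W\sm DW$. By the triangle identity, $W\sm\ev$ has a
section. So the map with components $\tau_{ij}$ has a section after smashing with $W$.

Choose a finite $V$ of type $n$. By Lemma \ref{compact} there is a finite $Y$ with
$LY\simeq(V\vee\Sigma V)\sm W$, and $Y$ has type $n$. Some power $p^c$ kills the identity of
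$Y$. Replace each $e_{ij}$ by an element of $\Z\Sigma_w$ congruent to it modulo $p^c$. This
does not change $L(Y\sm\tau_{ij})$, and it makes the $\tau_{ij}$ maps of unlocalized spectra.
They are the components of $\tau$. This proves the case $k=1$. The general case follows by
applying $\tau$ to one factor at a time.
\end{proof}

\section{$g_X$ for arbitrary $X$}\label{proof1}

\begin{proof}[Proof of Theorem \ref{lower}]
We may assume that $H_*(\X{0})$ has finite type. Fix $\eta$ with
$0<\eta<\min(1,\epsilon/n)$, and take $w$, $M$, $Y$ and $\tau$ from Proposition \ref{many}.
Take $\gamma$ from Proposition \ref{key}, with $V=Y$.

Since $v^{-1}[\Sigma^*Y,X]\ne0$, there are arbitrarily large $a$ for which the image $G$ of
$[\Sigma^aY,X]$ in $[\Sigma^aY,LX]$ is non-zero. Fix one so large that the cells of
$\Sigma^aY$ have non-negative dimension and, using Corollary \ref{loopcor}(3), that
$[\Sigma^aY,X]$ is finite.

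Let $k\ge1$, $r=2wk$ and $R=r+n$. The two propositions give a map of unlocalized spectra
\[
f\colon\mathbf T=\bigvee_{0\le m<p^R}\ \bigvee_{i=1}^RT(2p^\gamma m)\lra B^{\sm r}\lra
\bigvee_{M^{2k}}S^0
\]
such that $L(Y\sm f)$ has a section. So
\[
f^*\colon[\Sigma^aY,LX]^{\oplus M^{2k}}\lra[\Sigma^aY\sm\mathbf T,LX]
\]
is injective. Because $f$ is unlocalized, $f^*$ carries $G^{\oplus M^{2k}}$ into the image of
$[\Sigma^aY\sm\mathbf T,X]$. Therefore
\[
\len\,[\Sigma^aY\sm\mathbf T,X]\ge M^{2k}\ge p^{nr(1-\eta)}.
\]

Let $j_1,\dots,j_b$ be the dimensions of the cells of $\Sigma^aY$, and put
$d_k=2p^{\gamma+R}$. Separating the terms with $m=0$ and filtering the others by cells gives
\[
\len\,[\Sigma^aY,X]+\sum_{l=1}^bt_{\Sigma^{-j_l}X}(d_k)\ \ge\ p^{nr(1-\eta)}/R .
\]
The first term and the $j_l$ do not depend on $k$, and $d_k$ is a constant multiple of $p^r$.
By Corollary \ref{loopcor}(1) there is a constant $C$ with
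\[
g_X(d_k+C)\ge d_k^{\,n(1-\eta)}/(\log d_k)^C\qquad\text{for all large }k.
\]
The ratio $d_{k+1}/d_k$ is constant and $g_X$ is non-decreasing. Since $n\eta<\epsilon$, the
theorem follows.
\end{proof}

\section{$W\sm T(2m)$}\label{descent}

In this section $k\ge1$ and $q=p^k$. Let $e\colon T(2m+2)\to\Sigma^2T(2m)$ be $\mu$ followed
by the pinch map $T(2)\to S^2$. It induces multiplication by $b_0$. By coassociativity, its
$q$-fold iterate factors as
\begin{equation}\label{iterate}
e^q\colon T(2m+2q)\xrightarrow{\ \mu\ }T(2q)\sm T(2m)\xrightarrow{\ \omega\sm1\ }
\Sigma^{2q}T(2m),
\end{equation}
where $\omega\colon T(2q)\to S^{2q}$ is the iterate for $m=0$.

Let $\rho(m)$ be the number of monomials of weight $m$ of the form
\begin{equation}\label{basis}
a^Ib^J=\prod_{i\in I}a_i\prod_{j\ge0}b_j^{J_j},\qquad I\subset\{0,\dots,k-1\},\quad
0\le J_j<q .
\end{equation}
The $q^r$ such monomials in $b_0,\dots,b_{r-1}$ have weight less than $qp^r$. So
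$\sum_{m\le d}\rho(m)$ is at least a positive multiple of $d^k$.

\begin{prop}\label{free}
There is a non-zero compact $K(k)$-local spectrum $W$ such that
\begin{enumerate}
\item $W\sm\omega$ is null, and
\item for every $m$, $W\sm T(2m)$ is a wedge of $\rho(m)$ suspensions of $W$.
\end{enumerate}
\end{prop}

\begin{proof}
We work $K(k)$-locally. Let $E$ be Morava $E$-theory of height $k$. Let $K$ be its residue
field, an associative $E$-algebra with $K_*=\F_{p^k}[v^{\pm1}]$, $|v|=2$.

We first recall $K^*T(2m)$, which is Yamaguchi's calculation \cite{Ya}. The first possible
Atiyah--Hirzebruch differential has length $2q-1$ and is a unit times the Milnor operation.
This operation kills the $b_j$ and the $a_i$ with $i<k$, and takes $a_{i+k}$ to $\pm b_i^q$.
So its homology has the basis \eqref{basis}. Each $b_j$ is a permanent cycle, being pulled
back from the orientation class in $K^2B$ along a map $T(2p^j)\to B$. Each $a^I$ is a
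permanent cycle, because it lives in a spectrum $T(2m_I)$ of dimension at most $2q-2$. So the
products \eqref{basis}, formed with $\mu$, give a basis of $K^*T(2m)$. Also $K^*(\omega)=0$,
since the top class $b_0^q$ is hit by $a_k$. As $K_*$ is a graded field, $K\sm\omega$ is null
as a map of $K$-modules, and hence of $E$-modules.

By Devinatz and Hopkins \cite{DH}, $E$ is the filtered colimit of the commutative algebras
$E^{hU}$, over the open normal subgroups $U$ of the Morava stabilizer group. Their module
categories are compactly generated by $E^{hU}\sm V$, with $V$ finite of type $k$. So a compact
$E$-module is obtained by base change from a compact $E^{hU}$-module, for small $U$. The same
holds for any finite collection of maps between compact modules, and of homotopies between
such maps.

Apply this to the compact $E$-module $K$. The spectra $B$ and $T(2m_I)$ are dualizable. So for
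small $U$ we get a compact $E^{hU}$-module $W$, with base change $K$, such that $W\sm\omega$ is
null. We also get module maps
\[
W\sm B\lra\Sigma^2W,\qquad W\sm T(2m_I)\lra\Sigma^{|I|}W,
\]
whose base changes are the $K$-module maps given by the orientation class and the $2^k$ classes
$a^I$.

These finitely many maps are enough for all $m$. For a monomial \eqref{basis} of weight $m$,
with $|J|=\sum J_j$, form the composite
\[
W\sm T(2m)\lra W\sm T(2m_I)\sm B^{\sm|J|}\lra\Sigma^{|I|+2|J|}W .
\]
The first map uses $\mu$ and the maps $T(2p^j)\to B$, and the second removes one factor at a
time. Its base change is given by the class $a^Ib^J$. Together these composites map
$W\sm T(2m)$ to a wedge of $\rho(m)$ suspensions of $W$, and the map is an equivalence after
base change. Base change to $E$ detects equivalences, because the local sphere lies in the thick
ideal generated by $E$ (Hopkins and Ravenel \cite[Chapter 8]{Ra}). This proves (2).

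Finally, $E^{hU}$ is a finite Galois extension of the local sphere, so it is dualizable
\cite{Ro}. Therefore $W$ is compact as a $K(k)$-local spectrum.
\end{proof}

\section{$g_X$ for $E(n)$-local $X$}\label{proof2}

Let $X$ be as in Theorem \ref{exact}, and write $L_k$ for $E(k)$-localization. For
$1\le k\le n+1$, let $\cC_k$ consist of the compact objects $Y$ of the $E(n)$-local category
with $L_{k-1}Y=0$. Thus $\cC_{n+1}=0$. We use the following facts from \cite[Sections 6 and
8]{HSt}, together with Neeman's localization theorem \cite{Ne}.
\begin{enumerate}
\item Any object of $\cC_k$ that is not in $\cC_{k+1}$ generates $\cC_k$ as a thick
subcategory.
\item On $E(n)$-local spectra, $L_k$ is the finite localization away from $\cC_{k+1}$. So a map
between compact objects that is killed by $L_k$ factors through an object of $\cC_{k+1}$. Also,
if $W_0$ is a compact $K(k)$-local spectrum, then $W_0\vee\Sigma W_0\simeq L_kW$ for some
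$W\in\cC_k$.
\item The objects of $\cC_n$ are the compact $K(n)$-local spectra. Each of them is equivalent
to some positive suspension of itself.
\end{enumerate}

\subsection*{The upper bound}
For $0<\lambda<1$ put
\[
\|Z\|_\lambda=\sum_{i\in\Z}\lambda^{|i|}\len\,[\Sigma^iZ,X].
\]
This is subadditive on cofibrations, and a suspension or desuspension multiplies it by at most
$\lambda^{-1}$. Call $Y\in\cC_1$ \emph{good} if, for every $\lambda$, the sum
$\sum_{0\le m\le d}\|Y\sm T(2m)\|_\lambda$ is finite and is $O(d^n)$. It is enough to check this
for $\lambda$ close to $1$. The good objects form a thick subcategory.

\begin{prop}\label{good}
Every object of $\cC_1$ is good.
\end{prop}

\begin{proof}
We use downward induction. Suppose that $1\le k\le n$ and that all objects of $\cC_{k+1}$ are
good. Put $q=p^k$.

First we show that $\|Y\|_\lambda$ is finite for all $Y\in\cC_k$ and all $\lambda$. By (1) we
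need only do this for $Y=L_nV$, with $V$ finite of type $k$. By Corollary \ref{loopcor}(3),
$[\Sigma^iV,X]$ is finite for large $i$. Let $v$ be a $v_k$ self-map of $V$. The localization of
its cofibre is good. So the kernel and cokernel of $v$ on $[\Sigma^iV,X]$ are finite, with
lengths that grow more slowly than any exponential in $|i|$. Adding these up shows that the same
is true of $[\Sigma^iV,X]$, as required.

By Proposition \ref{free} and (2), there is a $W\in\cC_k$, not in $\cC_{k+1}$, such that
$W\sm\omega$ factors through some $Q\in\cC_{k+1}$. By (1) it is enough to show that $W$ is good.
By \eqref{iterate}, the map
\[
W\sm e^q\colon W\sm T(2m+2q)\lra\Sigma^{2q}W\sm T(2m)
\]
factors through $Q\sm T(2m)$. Let $F_m$ be the fibre of $e^q$. Abbreviate
$\len\,[\Sigma^iZ,X]$ to $h_i(Z)$. The long exact sequence gives
\begin{equation}\label{les}
\begin{split}
h_i(W\sm T(2m+2q))&+h_{i+2q-1}(W\sm T(2m))\\
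&\le h_i(W\sm F_m)+h_i(Q\sm T(2m))+h_{i-1}(Q\sm T(2m)).
\end{split}
\end{equation}
By Lemma \ref{mah}, $F_m$ is an iterated extension with one piece for each $l$ such that
$m<l\le m+q$ and $l\equiv0$ or $1\bmod p$. That piece is $\Sigma^jT(2\lfloor l/p\rfloor)$ for
some $0\le j<2q$. As $m$ runs from $0$ to $d$, each $l$ occurs at most $q$ times. So each
$T(2m')$ occurs at most $2q$ times, and only if $m'\le(d+q)/p$.

Suppose that $k<n$. Put $\Psi(d)=\sum_{0\le m\le d}\|W\sm T(2m)\|_\lambda$, which we know is
finite. Multiply \eqref{les} by $\lambda^{|i|}$, and sum over all $i$ and over $0\le m\le d$.
Since $Q$ is good,
\[
(1+\lambda^{2q})\Psi(d)\le\Psi(q)+2q\lambda^{-2q}\,\Psi\big((d+q)/p\big)+O(d^n).
\]
As $\lambda\to1$, the ratio $\theta=2q\lambda^{-2q}/(1+\lambda^{2q})$ tends to $q<p^n$. So for
$\lambda$ close to $1$ we have
\[
\Psi(d)\le\theta\,\Psi\big((d+q)/p\big)+O(d^n)\qquad\text{with }\theta<p^n.
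\]
Each iteration divides $d-q/(p-1)$ by $p$. Summing a geometric series gives $\Psi(d)=O(d^n)$.

Suppose that $k=n$. Then $Q=0$. By (3), the numbers $h_i(W\sm Z)$ are periodic in $i$, with a
period independent of $Z$. Define $\Psi$ by summing $h_i$ over one period, without weights. Now
\eqref{les} gives
\[
2\Psi(d)\le\Psi(q)+2p^n\,\Psi\big((d+q)/p\big).
\]
The error term is constant, so again $\Psi(d)=O(d^n)$. Each weighted sum is at most a constant
multiple of this one, so $W$ is good.
\end{proof}

By Theorem \ref{glm}, $Q_jH_*(\X{i})$ is a quotient of $[T(j),\Sigma^iX]/p$. This embeds in
$[\Sigma^{-2-i}T(2)\sm T(j),X]$. We have $T(2m+1)\simeq\Sigma T(2m)$, and $L_nT(2)$ is good.
So $g_{\Sigma^iX}(d)$ is finite and is $O(d^n)$, for every $i$.

\subsection*{The lower bound}
We now know that every $\Sigma^iX$ satisfies the hypotheses of the theorem, so we may take
$i=0$. Let $W\in\cC_n$ be given by Proposition \ref{free} with $k=n$, and let $V$ be finite of
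type $n$. Choose a common period for $W$ and $L_nV$. For $Y=W$ or $V$, let $\psi_Y(m)$ be the
sum of $\len\,[\Sigma^iY\sm T(2m),X]$ over one period.

Since $K(n)_*X\ne0$, we have $[\Sigma^*V,X]\neq0$. By (1), $W$ and $L_nV$ generate the same
thick subcategory. So $\psi_W(0)>0$, and $\psi_W(m)\le C\psi_V(m)$ with $C$ independent of $m$.
Proposition \ref{free} now gives
\[
C\psi_V(m)\ge\psi_W(m)=\rho(m)\psi_W(0)\ge\rho(m).
\]
Take the period in a range of $i$ for which all cells of $\Sigma^iV$ have non-negative
dimension. Filter by cells and sum over $1\le m\le d$. We get fixed integers
$j_1,\dots,j_b\ge0$ and a constant $c>0$ with
\[
\sum_{l=1}^bt_{\Sigma^{-j_l}X}(2d)\ge c\,d^n\qquad\text{for all large }d.
\]
Apply Corollary \ref{loopcor}(2), with $\eta$ so small that $b\eta2^n\le c/2$. It gives a
constant $C'$ with $C'g_X(2d+C')\ge c\,d^n/2$ for all large $d$. This finishes the proof of
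Theorem \ref{exact}. \qed

\section{Appendix: Betti numbers}

\begin{proof}[Proof of Corollary \ref{betti}]
We may assume that the homology has finite type. By Borel's theorem it is a tensor product of
algebras on one generator. So products of distinct generators are linearly independent. If
$g_X(x)\ge k$ and $kx\le d$, it follows that $b_X(d)\ge2^k$. Suppose that $g_X(x)\ge cx^a$ for
all large $x$, with $a>0$ and $0<c\le1$. Taking $x=d^{1/(a+1)}$ and $k=\lfloor cx^a\rfloor$
gives
\[
\log_2b_X(d)\ge\lfloor c\,d^{\,a/(a+1)}\rfloor .
\]
This proves both lower bounds.

For the upper bound, let $q_j$ be the number of generators in degree $j$, and suppose that
$g_X(x)\le Cx^n$ for all $x>0$. Summation by parts gives $\sum_jq_je^{-sj}\le Cn!\,s^{-n}$ for
$s>0$. Comparing with a polynomial algebra,
\[
\log b_X(d)\le sd-\sum_jq_j\log(1-e^{-sj})
=sd+\sum_{l\ge1}\frac1l\sum_jq_je^{-slj}\le sd+C'' s^{-n}.
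\]
Take $s=d^{-1/(n+1)}$.
\end{proof}

\end{document}
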